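\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\Sph}{\mathbb S}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\hp}{\mathbb{HP}}
\newcommand{\CaP}{\mathrm{Ca}\mathbb P^2}
\newcommand{\Or}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Un}{\mathrm U}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
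\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\numberwithin{equation}{section}

\title[Fixed point homogeneous orbifolds]{Fixed Point Homogeneous Orbifolds with Quasipositive Sectional Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the equivariant diffeomorphism types of closed fixed point homogeneous orbifolds whose sectional curvature is nonnegative everywhere and positive at a single point. All of them carry invariant metrics of positive curvature. The main step is an analogue of Perelman's flat strip theorem for the orbit space.
\end{abstract}
\maketitle

\section{Introduction}

A Riemannian metric has \emph{quasipositive curvature} if its sectional curvature is nonnegative everywhere and positive on all planes at one point. More closed manifolds satisfy this condition than admit positive curvature. Wilking \cite{Wi} found such a metric on $\mathbb{RP}^2\times\mathbb{RP}^3$, where Synge's theorem forbids positive curvature, and further examples of this kind appear in \cite{GL}. It is therefore not clear in advance which classification theorems of Grove's symmetry program survive in quasipositive curvature. Actions of cohomogeneity one were treated by Wulle \cite{Wu}.

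We answer this question for fixed point homogeneous actions, which may have any cohomogeneity, and we do so for orbifolds. Orbifolds are connected and, until Section \ref{sec:ineffective}, effective. We write $\Sph(A)$ and $\D(A)$ for the unit sphere and unit disk of a Euclidean space $A$.

\begin{maintheorem}\label{main:A}
Let $\OO$ be a closed Riemannian orbifold with quasipositive curvature and a nontrivial fixed point homogeneous action of a compact connected Lie group $G$. After replacing $G$ by a finite cover of its effective quotient, $G$ is a subgroup of some $\SO(A)$ acting transitively on $\Sph(A)$, and $\OO$ is equivariantly diffeomorphic to one of the following.
\begin{enumerate}
\item[(a)] $\Sph(A\oplus V)/S$, where $G$ acts trivially on $V\neq0$, and $S\subset\Or(A)\times\Or(V)$ is a closed subgroup which commutes with $G$ and acts almost freely on the sphere.
\item[(b)] $M/\Gamma$, where $M$ is $\hp^m$ or $\CaP$, $A=T_qM$, and $G$ and the finite group $\Gamma$ are commuting subgroups of the isotropy group of the symmetric space $M$ at $q$.
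\end{enumerate}
In particular, $\OO$ has a $G$-invariant metric of positive curvature. If $\pi_1^\orb(\OO)=0$, then $\OO$ is a sphere, the Cayley plane, or a weighted complex or quaternionic projective space, with an action from Table \ref{tab:examples}.
\end{maintheorem}

Here \emph{fixed point homogeneous} means that $G$ acts by isometries and that its fixed point set has a component $F$ whose normal directions at a point form a single orbit.

For positively curved manifolds the classification is due to Grove and Searle \cite{GS97}. It was carried over to positive weighted sectional curvature in \cite{KWY}, and recently to positively curved orbifolds by Nienhaus and Wulle \cite[Theorems A and B]{NW}. Theorem \ref{main:A} obtains the spaces of \cite{NW}, and the linearity of the fundamental group action, from positivity at one point. To our knowledge it is new even for circle actions on manifolds. For example, a closed simply connected quasipositively curved manifold with an isometric circle action whose fixed point set has codimension two is diffeomorphic to a sphere or a complex projective space.

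The geometric content lies in a statement about nonnegative curvature.

\begin{maintheorem}\label{main:B}
Let $\OO$ be a closed Riemannian orbifold with $\sec\ge0$ and a nontrivial fixed point homogeneous action of a compact connected Lie group $G$, with $F$ as above. There is a closed connected invariant suborbifold $\NN\subset\OO\setminus F$ with the following properties.
\begin{enumerate}
\item $\OO$ is equivariantly diffeomorphic to a union $D(F)\cup_\partial D(\NN)$ of the normal disk bundles of $F$ and $\NN$.
\item At every point of $\OO$ there are a unit vector $w$ and a subspace $W\perp w$ of dimension $\dim(\NN/G)$ such that $\sec(w\wedge Y)=0$ for all nonzero $Y\in W$.
\end{enumerate}
In particular, if the curvature is quasipositive, then $\NN$ is a single orbit.
\end{maintheorem}

For manifolds, part (1) is a theorem of Spindeler \cite{Sp1,Sp2}. Part (2) is modelled on Perelman's solution of the soul conjecture \cite{Pe}. Some positivity is needed in Theorem \ref{main:A}, since the product of $\Sph^2$ with any closed nonnegatively curved orbifold is fixed point homogeneous.

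For torus actions we deduce the following.

\begin{maincor}\label{main:C}
Let $\OO^n$ be a closed orbifold with quasipositive curvature, $n\ge2$ and $\pi_1^\orb(\OO)=0$. Suppose that a torus $T^m$ acts effectively and isometrically with an orbit of dimension $2m-n$. Then $\OO$ is diffeomorphic to $\Sph^n$ or to a weighted complex projective space.
\end{maincor}

In positive curvature, a torus of rank $\lfloor\frac{n+1}2\rfloor$ always has such an orbit \cite{GS94,HS}, so this extends \cite[Corollary C]{NW}. We do not know whether the orbit exists automatically in quasipositive curvature.

\medskip
We now describe the proof. In positive curvature the distance from $F$ is strictly concave on $\OO/G$, so its maximum is a single orbit. In our setting it is only concave, and a soul construction produces $\NN$. Perelman's argument would compare the Sharafutdinov retraction with the foot point projection, by extending a shortest geodesic of $\NN/G$ beyond a point where the two maps differ most. This fails at singular orbits, and $\NN$ has to contain all singular orbits of $\OO\setminus F$. Nor is $\NN/G$ the soul in the sense of Alexandrov geometry, for which Perelman's theorem is studied in \cite{RW,LR}. For instance, there is a circle action on $\cp^2\#\overline{\cp}{}^2$ fixing a sphere and two points. Its orbit space is a ball, so the Alexandrov soul is a point, but $\NN$ contains both isolated fixed points.

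We replace the extension of geodesics by an iteration and a degree argument (Lemma \ref{lem:pursuit}). The resulting estimate involves neither curvature nor injectivity radius. It can therefore be applied to Cheeger deformations which collapse to the orbit space. Once $\NN$ is known to be an orbit, we identify $\OO$ following the strategy of \cite{GS97,NW}, in a form which treats all groups $G$ and all fundamental groups together.

\subsection*{Structure}
Section \ref{sec:prelim} fixes notation and Section \ref{sec:examples} describes the models. We construct $\NN$ in Section \ref{sec:soul} and prove Theorem \ref{main:B} in Section \ref{sec:flat}. Theorem \ref{main:A} and Corollary \ref{main:C} follow in Section \ref{sec:class}. Section \ref{sec:ineffective} covers ineffective orbifolds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Orbifolds and fixed point components}\label{sec:prelim:F}
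We use orbifold charts as in \cite{KL}. The orthonormal frame bundle of an $n$-dimensional Riemannian orbifold is a manifold with an almost free $\Or(n)$-action, and the quotient is the orbifold. We give it the connection metric. Isometric actions lift to it and commute with $\Or(n)$.

Let $G$ and $F$ be as in Theorem \ref{main:B}, with $G$ acting effectively. In a normal chart at $q\in F$, the lifts of elements of $G$ form a compact linear group. Its identity component $\tilde G$ is a finite cover of $G$. Since the local group is finite, the fixed subspace of $\tilde G$ is the preimage of $F$; compare \cite[Lemma 4.6]{NW}. Let $A$ be the orthogonal complement. Then $\dim A\ge2$ and $\tilde G\subset\SO(A)$ is transitive on $\Sph(A)$. The representation of the Lie algebra on $A$ varies continuously with $q$, so it is constant up to equivalence.

From now on we replace $G$ by $\tilde G$. The normal disk bundle $D(F)$ then has charts
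\begin{equation}\label{eq:charts}
(\D(A)\times\Omega)/\Gamma,
\end{equation}
where $\Omega$ is a ball, the finite group $\Gamma$ acts by orthogonal bundle maps, and $G$ acts in the standard way on the first factor. We write $H$ for the isotropy group in $G$ of a point of $\Sph(A)$. It is connected, because either $\Sph(A)$ is simply connected or $G=\SO(2)$.

\subsection{Isometric actions}
Let a compact Lie group $L$ act isometrically on a complete manifold $P$, with $P/L$ connected. A vector is \emph{horizontal} if it is orthogonal to the orbit, and $X^h$ denotes the horizontal part of $X$. Let $\bar d(x,y)=d(Lx,Ly)$. For a smooth curve $c$, the slice theorem gives
\begin{equation}\label{eq:dbar}
\bar d(c(0),c(s))=|s|\,|c'(0)^h|+o(s).
\end{equation}
A geodesic which is horizontal at one time is horizontal at all times. Shortest geodesics to closed invariant sets are horizontal.

Let $\Sigma$ be the union of the orbits of nonmaximal dimension. We call the points outside $\Sigma$ \emph{regular}; this includes the exceptional orbits. A horizontal geodesic which is not contained in $\Sigma$ meets $\Sigma$ at a discrete set of times. A shortest geodesic between two orbits, one of them regular, has regular interior.

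On $P\setminus\Sigma$ the orbits are locally the fibers of Riemannian submersions. We call their bases \emph{local quotients}. Along a regular horizontal geodesic segment they can be glued to one Riemannian manifold containing the projected segment. Variations through horizontal geodesics project to variations through geodesics.

We also use basic facts on locally semiconcave functions $h$, see \cite{Pt}. The directional derivative $d_xh(\xi)$ is concave in $\xi$ and lower semicontinuous in $(x,\xi)$. The gradient satisfies $\ip{\nabla h}{\xi}\ge dh(\xi)$, and the gradient flow is locally Lipschitz.

\subsection{Cheeger deformations}\label{sec:cheeger}
A map between Riemannian manifolds will be called \emph{$\kappa$-Lipschitz} if it is locally Lipschitz and its differential has norm at most $\kappa$ almost everywhere.

Fix a biinvariant metric on $L$. For a covector $\alpha$ on an $L$-manifold, let $\mu(\alpha)\in\mathfrak l^*$ be its evaluation on the action fields. The Cheeger deformation \cite{Ch} of an invariant metric with parameter $\lambda\ge0$ is given on covectors by
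\[
|\alpha|_\lambda^2=|\alpha|^2+\lambda|\mu(\alpha)|^2 .
\]
It does not change the distances between orbits. An equivariant map $\varphi$ satisfies $\mu(\varphi^*\alpha)=\mu(\alpha)$. Hence, for $\kappa\ge1$, an equivariant $\kappa$-Lipschitz map remains $\kappa$-Lipschitz when source and target are deformed with the same $\lambda$.

\subsection{Transitive actions on spheres}
The connected closed subgroups $G\subset\SO(A)$ which are transitive on $\Sph(A)$ are
\[
\SO(k),\ \Un(k),\ \SU(k),\ \Sp(k),\ \Sp(k)\Un(1),\ \Sp(k)\Sp(1),\ \mathrm G_2,\ \Spin(7),\ \Spin(9).
\]
We use two standard consequences of this list; see \cite[Section 2]{GS97}, in particular Sublemma 2.6.
\begin{enumerate}
\item[(T1)] If a compact connected group acts orthogonally and transitively on two unit spheres, then every equivariant bijection between them is the restriction of a linear isometry. The equivariant self-maps of $\Sph(A)$ form a group $\{\pm1\}$, $\Un(1)$ or $\Sp(1)$ of unit scalars.
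\item[(T2)] If $K$ is closed and connected and $H\subsetneq K\subsetneq G$, then $\Sph(A)=G/H\to G/K$ is a Hopf fibration with fiber $\Sph^1$, $\Sph^3$ or $\Sph^7$.
\end{enumerate}

\section{Examples}\label{sec:examples}

Consider a space $\Sph(A\oplus V)/S$ as in Theorem \ref{main:A}(a). The group $G$ fixes $\Sph(V)/S$ and is transitive on its normal directions. The quotient metric is $G$-invariant and positively curved by O'Neill's formula. The sphere is simply connected, so the orbifold fundamental group is $\pi_0(S)$.

By (T1), $S$ acts on $A$ by unit scalars, and this action has finite kernel. So a connected $S$ is trivial, a circle, or $\Sp(1)$. These three cases give the spheres, the \emph{weighted complex projective spaces} and the \emph{weighted quaternionic projective spaces} of \cite[Section 3]{NW}. In the second case $A=\mathbb C^k$ and the circle has a single weight on $A$. In the third case $A=\HH^k$ and $G=\Sp(k)$.

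The spaces in Theorem \ref{main:A}(b) are also positively curved, and their orbifold fundamental group is $\Gamma$. Table \ref{tab:examples} thus lists all simply connected models. The actions in its fourth row have cohomogeneity one and are not listed in \cite[Table 3]{NW}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|}
\hline
Space & Group $G$\\ \hline\hline
$\Sph(A\oplus V)$ & any group transitive on $\Sph(A)$\\ \hline
$\Sph(\mathbb C^k\oplus V)/\Un(1)$ & $\Un(k)$, $\SU(k)$, and for even $k$ also $\Sp(k/2)$, $\Sp(k/2)\Un(1)$\\ \hline
$\Sph(\HH^k\oplus V)/\Sp(1)$ & $\Sp(k)$\\ \hline
$\hp^m$ & $\Sp(m)\Un(1)$, $\Sp(m)\Sp(1)$\\ \hline
$\CaP$ & $\Spin(9)$\\ \hline
\end{tabular}
\medskip
\caption{The simply connected models.}\label{tab:examples}
\end{table}

\section{The Soul}\label{sec:soul}

In this section and the next, $(\OO^n,g)$, $G$ and $F$ are as in Theorem \ref{main:B}.

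\subsection{Moving the fixed point component to infinity}
Let $r=d(F,\cdot)$. Choose $\eps>0$ so that $\{r\le3\eps\}$ is a tubular neighbourhood of $F$. The orbits in the collar $\{0<r<3\eps\}$ all have the same dimension, which is therefore maximal.

\begin{lem}\label{lem:collar}
In the local quotients of the collar, $\Hess r\le0$.
\end{lem}
\begin{proof}
In a chart at $F$, lift a vector field on $F$ to a field $X$ orthogonal to the normal disks of $F$. Such fields span the horizontal vectors tangent to the levels of $r$. The function $\Hess(r^2/2)(X,X)$ is smooth, is $G$-invariant and vanishes on $F$. As $A$ has no invariant linear form, it is $O(r^2)$. Hence $\Hess r(X,X)=O(r)$. So in the local quotients the shape operator $\mathcal A$ of the levels tends to $0$ as $r\to0$. By O'Neill's formula, $\mathcal A'=-\mathcal A^2-R\le0$ along radial geodesics. Thus $\mathcal A\le0$.
\end{proof}

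We complete $\OO\setminus F$ by passing to a convex graph, a device familiar from \cite{Gu}. Let $\psi\colon(0,\infty)\to[0,\infty)$ be smooth, convex and nonincreasing, with $\psi=0$ on $[\eps,\infty)$ and $\psi\to\infty$ at $0$. The metric $g'=g+d(\psi\circ r)^2$ on $\OO\setminus F$ is complete and invariant. In a local quotient of the collar it induces the metric of the graph of the convex function $\psi\circ r$. By the Gauss equation this graph has $\sec\ge0$.

Let $P$ be the frame bundle of $(\OO\setminus F,g')$, with the action of $L=G\times\Or(n)$. Let $f\colon P\to\R$ be the signed distance from $\{r=\eps\}$, so that $f=r-\eps$ where $r\ge\eps$. We have arranged the following.
\begin{itemize}
\item $P$ is complete, and its local quotients have $\sec\ge0$.
\item The superlevel sets of $f$ are compact, and $g'=g$ on $\{f\ge0\}$.
\item The singular set $\Sigma$ of $P$ is a compact subset of $\{f>0\}$.
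\item On the collar, $f$ is smooth and is concave along horizontal geodesics.
\end{itemize}
The last item holds because passing to $g'$ multiplies the second fundamental forms of the levels of $r$ by positive factors.

\subsection{Convex sets}
We run the construction of Cheeger and Gromoll \cite{CG} with horizontal geodesics, as Spindeler does for manifolds \cite{Sp2}.

\begin{dfn}
A nonempty closed invariant set $C\subset P$ is \emph{convex} if it contains every horizontal geodesic segment with endpoints in $C$. It is \emph{tame} if in addition it is compact, contains $\Sigma$, and is a smooth submanifold without boundary near $\Sigma$.
\end{dfn}

Let $C$ be tame. Then $C/L$ is connected. Near a regular point, $C$ is the preimage of a closed locally convex subset of a local quotient. The local structure theory of such sets \cite[Section 1]{CG} gives the following. We have $C=C^\circ\sqcup\partial C$, where $C^\circ$ is a smooth submanifold which is dense in $C$, and the boundary $\partial C$ is compact and disjoint from $\Sigma$. A horizontal geodesic in $C$ with one endpoint in $C^\circ$ lies in $C^\circ$, except possibly for the other endpoint. At a point of $\partial C$, the directions of horizontal geodesics entering $C^\circ$ lie in an open half-space.

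For $y\in C^\circ$, the intersection of $C$ with a small slice at $y$ is a submanifold which is star-shaped in normal coordinates. So it is a linear subspace in these coordinates. In particular,
\begin{equation}\label{eq:tg}
\text{a horizontal geodesic tangent to $C^\circ$ stays in $C^\circ$ for a short time.}
\end{equation}

We call $(C,h)$ \emph{admissible} if $C$ is tame, $\partial C\ne\emptyset$ and $h=d(\partial C,\cdot)|_C$. We also call $(P,f)$ admissible, and put $P^\circ=P$.

\begin{lem}\label{lem:concave}
If $(C,h)$ is admissible, then $h$ is locally semiconcave on $C^\circ$ and concave along horizontal geodesics in $C^\circ$.
\end{lem}
\begin{proof}
Let $C$ be tame. Shortest geodesics from $C^\circ$ to $\partial C$ are horizontal and lie in $C$. So $h$ is an intrinsic distance function of $C^\circ$, and is locally semiconcave.

Let $\gamma$ be a horizontal geodesic in $C^\circ$. If $\gamma(s)$ is regular, then a shortest geodesic $\sigma$ from $\gamma(s)$ to $\partial C$ is regular throughout. The proof of \cite[Theorem 1.10]{CG} bounds $h\circ\gamma$ from above near $s$ by an affine function, with equality at $s$. It uses only the Rauch comparison theorems near $\sigma$ and the supporting half-space at the endpoint of $\sigma$. Hence it applies in the local quotients along $\sigma$, and $h\circ\gamma$ is concave on intervals of regular times.

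A semiconcave function which is locally concave off a discrete set is concave. This settles the case $\gamma\not\subset\Sigma$. Regular points are dense in $C$, as one sees from shortest geodesics to $\partial C$. By \eqref{eq:tg}, any other $\gamma$ is therefore locally a limit of horizontal geodesics in $C^\circ$ which are not contained in $\Sigma$.

For $(P,f)$ the claim is known on the collar. On $\{f>0\}$ the argument above applies, since there $f$ is the distance to the boundary of $\{f\ge0\}$, which is locally convex in the local quotients.
\end{proof}

The next lemma keeps all boundaries in the construction away from the singular orbits.

\begin{lem}\label{lem:tame}
If $(C,h)$ is admissible, then the set $C'$ on which $h$ is maximal is tame, and $\dim C'<\dim C$.
\end{lem}
\begin{proof}
The set $C'$ is compact and, by Lemma \ref{lem:concave}, convex. It has empty interior in $C^\circ$ because $h$ is a distance function. Concavity also gives, for $x\in C^\circ\setminus C'$,
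\begin{equation}\label{eq:up}
d_xh(\xi)>0\quad\text{if $\xi$ is the direction of a horizontal geodesic from $x$ to $C'$.}
\end{equation}
Fix $y\in\Sigma$. Let $K$ be the identity component of $L_y$, and let $V\subset T_yC$ be the horizontal subspace. A geodesic with direction in the fixed space $V^K$ is fixed by $K$, so it stays in $\Sigma\subset C^\circ$ for all time. Along it $h$ is bounded and concave, hence constant.

Suppose $y\notin C'$, and take $\xi$ as in \eqref{eq:up}. As $d_yh$ is concave and $K$-invariant, it is positive on the $K$-average of $\xi$. This average lies in $V^K$, a contradiction. Hence $\Sigma\subset C'$.

It remains to show that $C'$ is smooth near $y$. Identify a small slice in $C$ at $y$ with a ball in $V$. Let $W\subset V$ be the span of the points of $C'$ in this ball. It is $L_y$-invariant and contains $V^K$. It suffices to show that $C'$ contains a neighbourhood of $0$ in $W$, and we may assume $W\neq0$. Write points of $V$ as $z=a+b$ with $a\in W$ and $b\in W^\perp$.

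\emph{Step 1: a vector field.} Choose finitely many nonzero $u_j\in C'\cap W$ which span $W$ and include a basis of $V^K$ together with its negative. Let $Q\subset W$ be the union of the $L_y$-orbits of the vectors $u_j/|u_j|$. These are the directions of the shortest geodesics from $y$ to the orbits $Lu_j$.

Suppose $a\in W$ satisfies $\ip ua\le0$ for all $u\in Q$. Then $a\perp V^K$, so the nonpositive function $k\mapsto\ip{ku_j}a$ has mean zero on $K$. It therefore vanishes for each $j$, and $a=0$. So there is $c>0$ with
\[
\max_{u\in Q}\ip ua\ge2c|a|\qquad\text{for all }a\in W.
\]
Suppose $z_i\to0$ and $z_i/|z_i|\to w$. By the first variation formula, directions of shortest geodesics from $z_i$ to $Lu_j$ subconverge to elements of $L_yu_j/|u_j|$ which maximize $\ip\cdot w$.

Put $\Omega=\{|a|<\delta,\ |b|<2|a|\}$ with $\delta$ small. At $z\in\Omega\setminus C'$, take a shortest direction to $Lu_j$, where $j$ realizes the maximum above. Project it to the slice along the action fields of a complement of $\mathfrak l_y$; this does not change the derivative of $h$. By \eqref{eq:up} and the previous paragraph, the resulting $\xi\in V$ satisfies
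\[
d_zh(\xi)>0,\qquad \ip\xi a>c|a|,\qquad |\xi_{W^\perp}|<c/4 .
\]
These conditions are open in $(z,\xi)$ and convex in $\xi$. A partition of unity gives a smooth vector field on $\Omega\setminus C'$ satisfying them. Reverse and rescale it. Along its flow lines, $h$ then decreases, $|a|'=-1$, and $|b'|<1/4$.

\emph{Step 2: a degree argument.} Suppose $a_0\in W\setminus C'$ with $|a_0|<\delta$. The points of $C'$ in the slice lie in $W$, so the disk $\Delta=\{a_0+b:|b|\le|a_0|/2\}$ misses $C'$. Flow lines starting in $\Delta$ satisfy $h\le\max_\Delta h<\max h$. They therefore stay away from $C'$, and in particular from $0$. So each of them reaches the set $\{|b|=|a|>0\}$ before time $|a_0|$, and it does so transversally.

Let $\beta(b)$ be the $W^\perp$-component of the point reached from $a_0+b$. Then $\beta$ is continuous, has no zero, and satisfies $|\beta(b)-b|\le|a_0|/4$. This contradicts Brouwer's fixed point theorem for the map $b\mapsto b-\beta(b)$.
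\end{proof}

Start with $(C_0,h_0)=(P,f)$. Let $C_{i+1}$ be the maximum set of $h_i$, and put $h_{i+1}=d(\partial C_{i+1},\cdot)$ as long as this boundary is nonempty. We obtain
\[
P=C_0\supset C_1\supset\dots\supset C_m=N,
\]
where $N$ is a closed smooth convex submanifold containing $\Sigma$. It lies in $\{f>0\}$ and does not depend on $\eps$ or $\psi$. It consists of the frames over a closed connected $G$-invariant suborbifold $\NN$, and $N/L=\NN/G$.

\begin{prop}\label{prop:disk}
The set $\{f\ge0\}$ is $L$-equivariantly diffeomorphic to the normal disk bundle of $N$.
\end{prop}
\begin{proof}
Let $x\in C_i\setminus C_{i+1}$. The directions of the shortest geodesics from $x$ to $N$ lie in an open half-space. For $x\in C_i^\circ$ this follows from \eqref{eq:up} and the concavity of $d_xh_i$. For $x\in\partial C_i$ it holds because these geodesics enter $C_i^\circ$. So $d(N,\cdot)$ has no critical points outside $N$.

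By a partition of unity and averaging, $d(N,\cdot)$ has an invariant gradient-like vector field. We may take it radial near $N$ and, by \eqref{eq:up}, equal to $-\nabla f$ near $\{f=0\}$. Its flow gives the diffeomorphism.
\end{proof}

\subsection{Retractions}
The retraction of Sharafutdinov \cite{Sh} does not increase distances between orbits, but it may increase distances in $P$. A Cheeger deformation almost removes this defect.

\begin{prop}\label{prop:retract}
For all $c_0<0$ and $\kappa>1$ there is an equivariant retraction $\Phi\colon\{f>c_0\}\to N$ which is $\kappa$-Lipschitz for the $\lambda$-deformed metrics, for all sufficiently large $\lambda$.
\end{prop}
\begin{proof}
Put $\theta=\kappa^{1/2m}$. We compose $2m$ equivariant maps, each of which fixes $N$ and is $\theta$-Lipschitz for large $\lambda$.

\emph{Gradient flows.} Let $c'<c<\max h_i$, with $c'>0$ if $i>0$. By concavity, $|\nabla h_i|$ is bounded away from zero on $\{c'<h_i<c\}$. So the gradient flow of $\min(h_i,c)$ in $C_i^\circ$ gives, after finite time, an equivariant Lipschitz retraction
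\[
\varphi\colon\{h_i>c'\}\to\{h_i\ge c\}.
\]
The function $\min(h_i,c)$ is concave along shortest geodesics between orbits. By the first variation formula, $\varphi$ does not increase $\bar d$. Hence \eqref{eq:dbar} gives $|\varphi^*\alpha|\le|\alpha|$ whenever $\mu(\alpha)=0$, at every point where $\varphi$ is differentiable.

Almost everywhere on $\{h_i\ge c\}$ the differential of $\varphi$ is the identity. All other points are mapped to the compact set $\{h_i=c\}$, which misses $\Sigma$ by Lemma \ref{lem:tame}. On this set the vertical part of a covector $\alpha$ is bounded by a fixed multiple of $|\mu(\alpha)|$. So there are constants $\Lambda,\Lambda'$ with
\[
|\varphi^*\alpha|^2\le(|\alpha|+\Lambda|\mu(\alpha)|)^2\le\theta^2|\alpha|^2+\Lambda'|\mu(\alpha)|^2 .
\]
Thus $|\varphi^*\alpha|_\lambda\le\theta|\alpha|_\lambda$ as soon as $(\theta^2-1)\lambda\ge\Lambda'$.

\emph{Nearest point projections.} Let $B$ be $N$, or a set $\{h_i\ge c\}$ with $0<i<m$ and $0<c\le\frac12\max h_i$. There is a constant $\Lambda$, independent of $B$, such that
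\begin{equation}\label{eq:reach}
\ip{\nu}{\exp_y^{-1}y'}\le\Lambda\,d(y,y')^2
\end{equation}
whenever $y,y'\in B$ are close and $\nu$ is the unit direction at $y$ of a shortest geodesic from $B$ to some point. Near $\Sigma$ this holds because $B$ agrees there with one of the manifolds $C_i^\circ$. The rest of $C_1$ is covered by finitely many local quotients. There, lift the segment joining the images of $y$ and $y'$ to a horizontal geodesic $\exp_y(sw)$, $0\le s\le1$. It lies in $B$, so $\ip\nu w\le0$. Moreover $\nu$ is horizontal, and $\exp_y^{-1}y'-w$ is vertical up to an error $O(d(y,y')^2)$. This proves \eqref{eq:reach}.

Inequality \eqref{eq:reach} is a uniform lower bound on the reach of $B$. As in \cite[Theorem 4.8]{Fe}, it makes the nearest point projection well defined and $(1+O(\delta))$-Lipschitz on the $\delta$-neighbourhood of $B$. Indeed, let $y,y'$ be nearest points to two nearby points $x,x'$, and put $\ell=d(y,y')$. Differentiate along the unit speed segment from $y$ to $y'$. At $y'$, the derivative of $d(x,\cdot)^2/2$ is at least $(1-O(\delta))\ell$, and that of $d(x',\cdot)^2/2$ is at most $O(\delta)\ell$. The two derivatives differ by at most $(1+O(\delta))d(x,x')$.

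Fix $\delta$ so that all these projections are $\theta$-Lipschitz. They are equivariant, so they are $\theta$-Lipschitz for every $\lambda$.

\emph{Composition.} Put $B_m=N$. For $0<i<m$, choose a set $B_i=\{h_i\ge c\}$ as above whose $\delta/2$-neighbourhood contains $C_i$. For $i=0,\dots,m-1$ in turn, flow in $C_i^\circ$ to a superlevel set lying within $\delta/2$ of $C_{i+1}$, and then project to $B_{i+1}$.
\end{proof}

\section{Flat Strips}\label{sec:flat}

The following lemma takes the place of the maximum principle in \cite{Pe}.

\begin{lem}\label{lem:pursuit}
Let $p\colon E\to N$ be a submersion of closed manifolds, with $N$ Riemannian. Let $\gamma_t$, $0\le t\le T$, be a smooth family of metrics on $E$, and let $\kappa\ge1$. Assume that
\begin{enumerate}
\item $|p^*\alpha|_{\gamma_t}\ge\kappa^{-1}|\alpha|$ at every point of $E$, for all $t$ and all covectors $\alpha$ of $N$;
\item $\Psi\colon(E\times[0,T],\gamma_t+dt^2)\to N$ is $\kappa$-Lipschitz, and $\Psi(\cdot,0)=p$.
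\end{enumerate}
Then for all $v\in E$, $t\in[0,T]$ and all integers $k\ge1$,
\[
d(p(v),\Psi(v,t))\le\kappa^{2k}\,T/\sqrt k .
\]
\end{lem}
\begin{proof}
It suffices to treat $t=T$. We can approximate $\Psi$ uniformly by smooth maps with almost the same Lipschitz constant: embed $N$ isometrically in Euclidean space, mollify, and project back. So we may assume that $\Psi$ is smooth, and that $\Psi(\cdot,0)$ is within an arbitrarily small distance $D_0$ of $p$.

Put $\tau=T/k$. For $j=0,\dots,k$ we construct a smooth map $u_j\colon E\to E$ homotopic to the identity, and a smooth family of paths $\sigma_j\colon E\times[0,1]\to N$, such that
\[
\sigma_j(w,0)=p(u_j(w)),\qquad\sigma_j(w,1)=\Psi(u_j(w),j\tau),\qquad|\partial_s\sigma_j|\le D_j .
\]
Let $u_0$ be the identity and let $\sigma_0$ consist of short geodesics.

Given $u_j$ and $\sigma_j$, put $t(s)=(j+s)\tau$. Let $U(w,\cdot)$ be the lift of $\sigma_j(w,\cdot)$ which starts at $u_j(w)$ and whose velocity at time $s$ is $\gamma_{t(s)}$-orthogonal to the fiber of $p$. It depends smoothly on $w$, and (1) gives $|\partial_sU|_{\gamma_{t(s)}}\le\kappa D_j$. Define
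\[
u_{j+1}(w)=U(w,1),\qquad\sigma_{j+1}(w,s)=\Psi(U(w,s),t(s)).
\]
Then $U$ is a homotopy from $u_j$ to $u_{j+1}$. The new path starts at $\sigma_j(w,1)=p(u_{j+1}(w))$ and ends at $\Psi(u_{j+1}(w),(j+1)\tau)$. By (2) we may take
\[
D_{j+1}^2=\kappa^2(\kappa^2D_j^2+\tau^2).
\]
Hence $D_k^2\le\kappa^{4k}(D_0^2+k\tau^2)$. The map $u_k$ has degree one modulo $2$ on each component of $E$, so it is onto. Therefore $d(p(v),\Psi(v,T))\le D_k$ for every $v$. Now let $D_0\to0$.
\end{proof}

We return to the soul $N\subset P$. Let $p\colon E\to N$ be its unit normal bundle, and write $c_v(t)=e_t(v)=\exp(tv)$. The geodesics $c_v$ are horizontal. By convexity they never return to $N\supset\Sigma$, so
\begin{equation}\label{eq:regular}
c_v(t)\text{ is regular for all }t>0.
\end{equation}
Each $Z\in T_vE$ defines a Jacobi field $J_Z(t)=de_t(Z)$ orthogonal to $c_v'$. For $t>0$, its horizontal part $J_Z^h$ is a Jacobi field of the local quotients.

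We call a time $t\ge0$ \emph{good} if for every $v\in E$ and every horizontal unit vector $X\in T_{p(v)}N$ there is $Z\in T_vE$ with
\[
\ip{J_Z(0)}X=1\qquad\text{and}\qquad|J_Z(t)|\le1 .
\]
It is enough to have $|J_Z^h(t)|\le1$. Indeed, adding an action field to $Z$ removes the vertical part of $J_Z(t)$ and does not change $\ip{J_Z(0)}X$.

\begin{lem}\label{lem:expand}
If all times in $[0,T]$ are good, then $|J_Z^h(t)|\ge|J_Z^h(0)|$ for all $Z\in TE$ and $t\in[0,T]$.
\end{lem}
\begin{proof}
Fix $\kappa>1$ and an invariant metric $\gamma$ on $E$. Let $g_P$ be the metric of $P$, and put $\gamma_t=e_t^*g_P+\eta\gamma$ with $\eta>0$. Consider the compact set of triples $(v,t,\alpha)$, where $t\in[0,T]$ and $\alpha$ is a unit covector of $N$ at $p(v)$.

If $\mu(\alpha)=0$, then $\alpha$ is dual to a horizontal vector. As $t$ is good, $|p^*\alpha|_{\gamma_t}>\kappa^{-1}$ for small $\eta$. This condition is open, and it persists when $\eta$ decreases. So one $\eta$ works for all triples with $\mu(\alpha)=0$, and we fix it. For the deformations of $\gamma_t$ and of the metric of $N$ we have
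\[
|p^*\alpha|_\lambda^2-\kappa^{-2}|\alpha|_\lambda^2=\big(|p^*\alpha|_{\gamma_t}^2-\kappa^{-2}\big)+\lambda(1-\kappa^{-2})|\mu(\alpha)|^2 .
\]
The first term is positive near $\{\mu=0\}$. By compactness, the sum is positive for all triples once $\lambda$ is large.

By the Gauss lemma, the equivariant map $(v,t)\mapsto e_t(v)$ is $1$-Lipschitz for $\gamma_t+dt^2$, and it remains so after deformation. Take $\Phi$ from Proposition \ref{prop:retract}, with a domain containing the image of this map. For large $\lambda$, Lemma \ref{lem:pursuit} applies to the deformed metrics and $\Psi(v,t)=\Phi(e_t(v))$. Its bound does not involve $\lambda$, and we get
\[
\bar d\big(p(v),\Phi(e_t(v))\big)\le\kappa^{2k}T/\sqrt k .
\]
The domain of $\Phi$ contains the shortest geodesics between its orbits, so $\Phi$ increases $\bar d$ by a factor of at most $\kappa$. Hence, for all $v,v'\in E$,
\[
\bar d(p(v),p(v'))\le\kappa\,\bar d(e_t(v),e_t(v'))+2\kappa^{2k}T/\sqrt k .
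\]
This inequality no longer involves $\Phi$. Let first $\kappa\to1$ and then $k\to\infty$, to obtain $\bar d(p(v),p(v'))\le\bar d(e_t(v),e_t(v'))$. The claim follows from \eqref{eq:dbar}.
\end{proof}

If $\NN$ were totally geodesic, small times would be good by Berger's version of the Rauch theorem. We only know \eqref{eq:tg}, but this suffices.

\begin{lem}\label{lem:small}
There is $t_0>0$ such that all times in $[0,t_0]$ are good.
\end{lem}
\begin{proof}
The time $0$ is clearly good. For small $t>0$ we work in a chart of $\OO$, where $\sec\ge0$ and $\NN$ lifts to a submanifold $\tilde N$. Variations by unit normal geodesics of $\tilde N$ lift to $P$, so it is enough to find the Jacobi field in the chart.

Let $y$ be the foot point of $v$. Let $\mathcal S$ be the shape operator of $\tilde N$ for $v$, and let $\top$ denote projection to $T_y\tilde N$. The relevant Jacobi fields are those orthogonal to $c_v'$ with $J(0)\in T_y\tilde N$ and $J'(0)^\top=-\mathcal SJ(0)$. By \eqref{eq:tg}, $\ip{\mathcal SX}X=0$.

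Let $\mathcal H$ be the Hessian at $y$ of the distance from $c_v(t)$. On $v^\perp$ we have $\mathcal H=1/t+O(t)$, and $\mathcal H\le1/t$ by comparison. So for $t\le t_0$, with $t_0$ uniform by compactness, the symmetric operator $\mathcal B=\mathcal H^\top-\mathcal S$ on $T_y\tilde N$ is positive definite. It satisfies $\ip{\mathcal BX}X\le1/t$. Put $Y=\mathcal B^{-1}X$. By the Cauchy--Schwarz inequality,
\[
\ip YX\ge\ip{\mathcal BX}X^{-1}\ge t .
\]
Let $J_1$ be the Jacobi field with $J_1(0)=Y$ and $J_1(t)=0$, so that $J_1'(0)=-\mathcal HY$. Let $J_2$ be the Jacobi field with $J_2(0)=0$ and $J_2'(0)=X$. Then $J=J_1+J_2$ satisfies
\[
J(0)=Y,\qquad J'(0)^\top=-(\mathcal HY)^\top+\mathcal BY=-\mathcal SY .
\]
By Rauch's theorem, $|J(t)|=|J_2(t)|\le t$. So $J/\ip YX$ has the required properties.
\end{proof}

\begin{prop}\label{prop:flat}
Let $v\in E$. In the local quotients along $c_v|_{(0,\infty)}$, the parallel Jacobi fields orthogonal to $c_v'$ form a space of dimension at least $\dim(N/L)$.
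\end{prop}
\begin{proof}
Derivatives and the curvature operator $R=R(\cdot,c_v')c_v'\ge0$ are taken in the local quotients. We may assume that $t_0$ is less than the normal injectivity radius of $N$.

\emph{Small times.} Let $X\in T_{p(v)}N$ be a horizontal unit vector. For $0<t\le t_0$, the map $Z\mapsto J_Z(t)$ is an isomorphism onto $c_v'(t)^\perp$. Define $Y(t)\perp c_v'(t)$ by
\begin{equation}\label{eq:Y}
\ip{Y(t)}{J_Z(t)}=\ip X{J_Z(0)}\qquad\text{for all }Z\in T_vE .
\end{equation}
Testing with action fields shows that $Y$ is horizontal. Lemma \ref{lem:small} gives $|Y|\ge1$, and Lemma \ref{lem:expand} gives $|Y|\le1$.

Let $\mathcal A(t)$ be the shape operator of the distance tubes around $N$, in the local quotients. Then $(J_Z^h)'=\mathcal AJ_Z^h$ and $\mathcal A'+\mathcal A^2+R=0$. Differentiating \eqref{eq:Y} gives $Y'=-\mathcal AY$. Since $|Y|$ is constant, $\ip{\mathcal AY}Y=0$. Differentiating once more,
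\[
0=-\ip{\mathcal AY}Y'=3|\mathcal AY|^2+\ip{RY}Y .
\]
Hence $Y'=\mathcal AY=0$. In particular $Y$ solves the same first order equation as the fields $J_Z^h$, so $Y=J_Z^h$ for some $Z=Z(v,X)$. By \eqref{eq:Y}, $\ip{J_Z(0)}X=1$.

Formula \eqref{eq:Y} is linear in $X$, and the horizontal subspace of $T_{p(v)}N$ has dimension at least $\dim(N/L)$. So it remains to show that the Jacobi fields $Y=J_{Z(v,X)}^h$ are parallel for all $t>0$.

\emph{Continuation.} Fix $T>t_0$. By \eqref{eq:regular}, the curvature of the local quotients is bounded on the compact set $\{e_t(v):v\in E,\ t_0\le t\le T+1\}$. So there is $\rho\in(0,1)$ such that, for all $v\in E$ and $l\in[t_0,T]$, the solution of
\[
\mathcal U'+\mathcal U^2+R=0,\qquad\mathcal U(l)=0
\]
along $c_v$ exists on $[l,l+\rho]$. It is symmetric and nonpositive.

Suppose that, for all $v$ and $X$, the field $Y$ is parallel on $(0,l]$. Then $Y'=\mathcal UY$ on $[l,l+\rho]$, and so $|Y|\le1$ there. Thus all times up to $l+\rho$ are good. Lemma \ref{lem:expand} now gives $|Y|\ge|J_Z^h(0)|\ge1$ up to time $l+\rho$. Hence $\ip{\mathcal UY}Y=0$, and since $\mathcal U\le0$ we get $Y'=\mathcal UY=0$ on $[l,l+\rho]$. Finitely many such steps reach $T$, which was arbitrary.
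\end{proof}

\begin{proof}[Proof of Theorem \ref{main:B}]
We have $\OO=\{r\le\eps\}\cup\{r\ge\eps\}$. The first piece is $D(F)$, and the second is $D(\NN)$ by Proposition \ref{prop:disk}. This proves (1).

Let $x\in\OO\setminus(F\cup\NN)$ and choose $\eps<r(x)$, so that $g'=g$ near $x$. As $P$ is complete, a frame at $x$ has the form $c_v(t)$ with $t>0$. By Proposition \ref{prop:flat}, the local quotient has zero curvature on $c_v'(t)\wedge Y$ for all $Y$ in a subspace of $c_v'(t)^\perp$ of dimension $\dim(\NN/G)$. By O'Neill's formula and $\sec\ge0$, the horizontal lifts of these planes to $\OO$ have zero curvature too. Such points $x$ are dense, and (2) is a closed condition.
\end{proof}

\section{Quasipositively Curved Orbifolds}\label{sec:class}

Two lemmas prepare the proof of Theorem \ref{main:A}. The first is essentially the linear case of a theorem of Conner \cite{Co}; we include a short proof.

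\begin{lem}\label{lem:uniform}
Let a compact connected Lie group $K$ act orthogonally on $V$, and suppose that the isotropy groups of all nonzero vectors have the same dimension. Then $K$ is transitive on $\Sph(V)$, or the identity components of these groups act trivially on $V$.
\end{lem}
\begin{proof}
Assume that $\dim V\ge2$ and that $K$ is not transitive. Let $v$ be a unit vector with isotropy algebra $\mathfrak h$, and let $w\neq0$ be orthogonal to $v$ and to $\mathfrak kv$. By the hypothesis and the slice theorem, $\mathfrak h$ annihilates $(\mathfrak kv)^\perp$. So $U=(V^{\mathfrak h})^\perp$ lies in $\mathfrak kv$.

Let $\mathfrak m$ be the sum of the nontrivial irreducible $\mathfrak h$-submodules of $\mathfrak h^\perp\subset\mathfrak k$. Then $\xi\mapsto\xi v$ is an isomorphism $\mathfrak m\to U$, and $\mathfrak mw\subset U$. The endomorphism $\xi v\mapsto\xi w$ of $U$ is symmetric, because
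\[
\ip{\xi w}{\zeta v}-\ip{\zeta w}{\xi v}=-\ip w{[\xi,\zeta]v}=0 .
\]
If $U\neq0$, it has a real eigenvalue $\tau$. Then $w-\tau v\neq0$ is annihilated by $\mathfrak h$ and by a nonzero element of $\mathfrak m$, contrary to the hypothesis. Hence $U=0$.
\end{proof}

The second is a form of the uniqueness lemma of \cite{GS97} and \cite[Lemma 4.9]{NW}. The additional invariant which \cite{NW} needs in codimension two is contained in our choice of the cover $G\subset\SO(A)$.

\begin{lem}\label{lem:extend}
Let $D$ and $D'$ be disk orbibundles with $G$-actions, both covered by charts of the form \eqref{eq:charts}. Then the radial extension of any equivariant diffeomorphism $\varphi\colon\partial D\to\partial D'$ is an equivariant diffeomorphism $D\to D'$.
\end{lem}
\begin{proof}
The fibers of the boundaries are the $G$-orbits, so $\varphi$ preserves fibers. For small $\Omega$ it gives a local diffeomorphism $\Sph(A)\times\Omega\to(\Sph(A)\times\Omega')/\Gamma'$. This map lifts to the covering $\Sph(A)\times\Omega'$. For $\dim A\ge3$ the reason is that the domain is simply connected. For $\dim A=2$, its fundamental group is generated by an orbit of $G=\SO(2)$, and the image of this loop lifts to an orbit of $G$, which is again closed.

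As $G$ is connected, the lift is equivariant. So it has the form $(a,y)\mapsto(\varphi_y(a),\chi(y))$, and each $\varphi_y$ is linear by (T1). The same formula defines a local diffeomorphism $\D(A)\times\Omega\to\D(A)\times\Omega'$ which induces the radial extension. The argument also applies to $\varphi^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:A}]
By Theorem \ref{main:B}, $N$ is a single orbit $L/K$. Let $V\neq0$ be its slice representation, and let $\rho\colon K\to G$ be the projection. The kernel of $\rho$ is a local group of $\OO$, so it is finite. Dividing $L\times_K\D(V)$ by $\Or(n)$ gives
\[
\OO=D(F)\cup_\partial(G\times\D(V))/K,\qquad k\cdot(g,v)=(g\rho(k)^{-1},kv).
\]
For $v\in\Sph(V)$, the group $K_v$ is the isotropy group in $L$ of a frame at a point of $\partial D(F)$. In a chart \eqref{eq:charts}, the identity component of such a group is the graph of the isotropy representation of a conjugate of $H$. Hence $\rho$ maps the identity component $\hat H$ of $K_v$ isomorphically onto a conjugate of $H$. We fix $v$ and may assume $\rho(\hat H)=H$. Lemma \ref{lem:uniform} applies to the identity component $K^0$ and leaves two cases.

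\emph{Case 1: $\hat H$ acts trivially on $V$.} Then $\hat H$ is the identity component of the kernel of the slice representation, so it is normal in $K$. Put $S=K/\hat H$. Since $\hat H$ acts freely on $G$,
\[
(G\times\D(V))/K=(\Sph(A)\times\D(V))/S .
\]
Here $S$ acts on $\Sph(A)=G/H$ by $G$-equivariant maps, with finite kernel. By (T1) this action is linear and almost free. The action on $\Sph(V)$ is almost free as well, hence so is the action on $\Sph(A\oplus V)$. The latter has trivial principal isotropy because $\OO$ is effective. Now
\[
\Sph(A\oplus V)/S=(\D(A)\times\Sph(V))/S\ \cup_\partial\ (\Sph(A)\times\D(V))/S .
\]
Slices for the action of $S$ on $\Sph(V)$ give charts of the form \eqref{eq:charts} for the first piece. By Lemma \ref{lem:extend}, the identification of the second piece with $D(\NN)$ extends over the first. Invariant collars make the resulting map smooth along the common boundary. This gives (a).

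\emph{Case 2: $\hat H$ acts nontrivially on $V$, and $K^0$ is transitive on $\Sph(V)$.} The connected group $\hat H$ fixes $v$, so $\dim V\ge3$. Also $\dim A\ge\dim V$, since $\dim G/H\ge\dim K/\hat H$. The boundary $\partial D(F)$ is a single orbit. So $F$ is a point and $D(F)=\D(A)/\Gamma$, where the finite group $\Gamma$ is normalized, and hence centralized, by $G$.

Since $\NN$ has codimension at least three, $\OO$, $D(\NN)$ and $\partial D(\NN)$ all have orbifold fundamental group $\Gamma$. As $\Sph(V)$ is simply connected, $\Sph(V)=K^0/\hat H$. So the covering $(G\times\D(V))/K^0$ of $D(\NN)$ has the simply connected boundary $G/H$, and is the universal covering. The universal cover of $\OO$ is therefore
\[
M=\D(A)\cup_\partial(G\times\D(V))/K^0 .
\]
By (T2), $\rho(K^0)/H$ is a great sphere $\Sph(A')\subset\Sph(A)$ of dimension at least two. It is either all of $\Sph(A)$ or a Hopf fiber. The covering $K^0/\hat H\to\rho(K^0)/H$ is thus a bijection. It follows that $\rho$ is injective on $K^0$, and that $V\cong A'$ by (T1).

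So the second piece of $M$ is $G\times_{K^0}\D(A')$. This is a disk, or the disk bundle of the quaternionic or octonionic Hopf fibration of $\Sph(A)$. Accordingly $M$ is $\Sph(A\oplus\R)$, $\hp^m$ or $\CaP$. The groups $G$ and $\Gamma$ act orthogonally on $\D(A)$ and by orthogonal bundle maps on the second piece, so they preserve the fibration of $\Sph(A)$. The orthogonal maps preserving this fibration form the isotropy group of the symmetric space $M$. That group also acts on the second piece by bundle maps, and these are determined by their boundary values. Hence $G$ and $\Gamma$ act through the isotropy group. For the sphere this gives (a) with $S=\Gamma$, and otherwise it gives (b).

The last two assertions of the theorem follow from Section \ref{sec:examples}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main:C}]
We have $2m-n\le m$. If $m=n$, the action is transitive and $\OO$ is flat, which is excluded. So the given orbit has an isotropy group of dimension $n-m>0$. Its identity component lifts to a torus in a chart, and this torus acts effectively on the normal space $\R^{2(n-m)}$ of the orbit. It is thus a maximal torus of $\SO(2(n-m))$, and contains a circle with fixed point set of codimension two. Apply Theorem \ref{main:A} to the image of this circle in $T^m$. A circle occurs only in the first two rows of Table \ref{tab:examples}.
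\end{proof}

\section{Ineffective Orbifolds}\label{sec:ineffective}

An orbifold in the groupoid sense may have a nontrivial generic local group. Its metric and its isometric actions descend to the effective quotient $\OO_{\rm eff}$. The passage back from $\OO_{\rm eff}$ to $\OO$ does not involve curvature and was carried out by Nienhaus and Wulle \cite[Corollary 5.3]{NW}. They prove the following for an orbifold with $\pi_1^\orb(\OO)=0$. If $\OO_{\rm eff}$ is $\Sph^n$ with $n\ge3$, the Cayley plane, or a weighted quaternionic projective space, then $\OO$ is effective. If $\OO_{\rm eff}$ is a weighted complex projective space, then $\OO$ arises from it by multiplying all weights by one integer.

\begin{cor}
Let $\OO$ be a closed, possibly ineffective Riemannian orbifold with quasipositive curvature and $\pi_1^\orb(\OO)=0$. Let a compact connected Lie group act fixed point homogeneously on $\OO$, and nontrivially on $\OO_{\rm eff}$. Then $\OO$ is a sphere, the Cayley plane, a weighted quaternionic projective space, or a possibly ineffective weighted complex projective space. The induced action on $\OO_{\rm eff}$ is one of those in Table \ref{tab:examples}.
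\end{cor}
\begin{proof}
The map $\pi_1^\orb(\OO)\to\pi_1^\orb(\OO_{\rm eff})$ is onto. Apply Theorem \ref{main:A} to $\OO_{\rm eff}$, and then the result just quoted, with $\Sph^2=\cp^1$.
\end{proof}

\end{document}
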